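\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Hh}{H^{\frac12}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{A direct proof of the asymptotic stability\\ of Benjamin--Ono solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kenig and Martel on the asymptotic stability of
Benjamin--Ono solitons in the energy space. It rests on a virial estimate for the perturbation
itself, whose quadratic form is shown to be positive by a Fourier series computation.
No compactness argument, dual problem or Lax operator is used. The Liouville property for
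solutions near a soliton follows as a corollary.
\end{abstract}

\section{Introduction}

We study real-valued solutions of the Benjamin--Ono equation
$u_t+\mathcal{H}u_{xx}+uu_x=0$, which we write as
\begin{equation}\label{BO}
u_t=\big(Du-\tfrac12u^2\big)_x,\quad (t,x)\in\R\times\R .
\end{equation}
Here $\mathcal H$ is the Hilbert transform and $D=-\mathcal{H}\partial_x$ is the Fourier
multiplier with symbol $|\xi|$.

The only result on \eqref{BO} that we take from the literature is the following.

\medskip

\noindent\textbf{Cauchy problem in the energy space (Ionescu and Kenig \cite{IK}).}
\emph{Data in $H^\infty=\bigcap_s H^s$ generate global solutions in $C(\R,H^\infty)$. For every
$T>0$, the solution map extends continuously from $\Hh$ to $C([-T,T],\Hh)$.}

\medskip

\noindent By density, $\Hh$ solutions belong to $C^1(\R,H^{-\frac32})$, satisfy \eqref{BO}, and
conserve
\[
\int u^2 \quad\text{and}\quad E(u)=\int \Big(|D^{\frac12}u|^2-\tfrac13u^3\Big).
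\]

The solitons of \eqref{BO} are the solutions $Q_c(x-x_0-ct)$, $c>0$, $x_0\in\R$, where
\begin{equation}\label{Q}
Q(x)=\frac4{1+x^2},\quad Q_c(x)=cQ(cx),\quad DQ_c+cQ_c=\tfrac12Q_c^2 .
\end{equation}
Their orbital stability is due to Bennett et al.\ \cite{BB} and Weinstein \cite{W}.
Our purpose is to give a simple proof of the following result, which is Theorem 1 of
Kenig and Martel \cite{KM}.

\begin{theorem}[Asymptotic stability in the energy space]\label{TH1}\quad\\
There are constants $C,\alpha_0>0$ with the following property. Let $u(t)$ be the solution of
\eqref{BO} with initial value $u_0\in\Hh$, and assume that
$\alpha=\|u_0-Q\|_{\Hh}\le\alpha_0$. Then, for some $c^+>0$ with $|c^+-1|\le C\alpha$ and some
$C^1$ function $\rho(t)$, as $t\to+\infty$,
\begin{gather*}
u(t,\cdot+\rho(t))\rightharpoonup Q_{c^+}\ \text{weakly in }\Hh,\qquad \rho'(t)\to c^+,\\
\|u(t)-Q_{c^+}(\cdot-\rho(t))\|_{L^2(x>\frac t{10})}\to0 .
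\end{gather*}
\end{theorem}

The main step is a space-time bound on the perturbation. We set $\jx=(1+x^2)^{\frac12}$.

\begin{theorem}[Integrated local decay]\label{TH2}\quad\\
In the setting of Theorem \ref{TH1}, there are $C^1$ functions $c(t)$, $\rho(t)$ such that
$\eta(t)=u(t,\cdot+\rho(t))-Q_{c(t)}$ satisfies $\|\eta(t)\|_{\Hh}+|c(t)-1|\le C\alpha$ for all
$t\in\R$, and
\[
\int_{\R}\Big(\|\jx^{-1}\eta(t)\|_{\Hh}^2+|c'(t)|+|\rho'(t)-c(t)|^2\Big)dt\le C\alpha^2 .
\]
\end{theorem}

We also recover the rigidity result \cite[Theorem 2]{KM}, which plays no role in our proof of
Theorem~\ref{TH1}.

\begin{corollary}[Liouville property]\label{COR}\quad\\
In the setting of Theorem \ref{TH1}, suppose that for some function $X(t)$,
\[
\lim_{R\to+\infty}\ \sup_{t\in\R}\int_{|x|>R}u^2(t,x+X(t))\,dx=0 .
\]
Then $u(t,x)=Q_{c_1}(x-x_1-c_1t)$ for some $c_1$, $x_1$ with $|c_1-1|+|x_1|\le C\alpha$.
\end{corollary}

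In \cite{KM}, Theorem \ref{TH1} is reduced to Corollary \ref{COR}, and the latter to a linear
Liouville theorem, by two compactness arguments. The linear theorem is then proved by passing to
a regularized dual problem for $\LL\eta$, where $\LL=D+1-Q$. Holmer and Zhang \cite{HZ} gave
another proof of the linear theorem, through a local smoothing estimate which also relies on a
dual problem.

A second approach uses complete integrability, in particular G\'erard's explicit
formula~\cite{G}. It has led to asymptotic stability of multi-solitons in $L^2$ on moving windows
(Badreddine, Killip and Vi\c{s}an \cite{BKV}) and to soliton resolution (Gassot, G\'erard and
Miller \cite{GGM}, Pan and Tian \cite{PT}, Frank and Read \cite{FR}). These works go well beyond
Theorem \ref{TH1}, at the cost of a detailed analysis of the Lax pair. We consider only one
soliton.

Our proof follows the scheme of Martel and Merle \cite{MM2} for the subcritical generalized KdV
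equations: a localized virial estimate on $\eta$, followed by a monotonicity argument. The
orthogonality to $Q$ and $xQ$ in such an estimate goes back to \cite{MM1}. The arctangent weight
and its use in a Kato type identity for \eqref{BO} are taken from \cite{KM}. Two obstacles have to
be removed to apply this scheme to \eqref{BO}.

(1) The virial identity for $\eta$ involves the operator $\MM=2D+1-Q+xQ'$. It appears in
\cite[Section 3]{KM}, along with a finite rank term caused by the condition $\int\eta Q'=0$, and
it is set aside there and in \cite{HZ} in favor of the dual problem. We show that
$\MM\ge\frac12$ on $\{Q,xQ\}^\perp$. The proof uses the classical rational basis of $L^2(\R)$
given by the Cayley transform (see \cite{Ch}, \cite{We}, and \cite{LS} for a similar transfer to
the circle of operators involving $D$).

(2) The function $xQ$ is not integrable, so the condition $\int\eta\,xQ=0$ is not stable under the
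localization in the virial estimate. We impose it on the \emph{localized} perturbation instead.
The price is a linear term in the equation for $\rho'$, and this term has a small coefficient.

Section \ref{sec:2} contains the modulation and monotonicity arguments, including a short proof
of orbital stability. The virial estimate and the positivity of $\MM$ are proved in
Section~\ref{sec:3}. The results stated above are deduced in Section \ref{sec:4}.

\section{Modulation and monotonicity near $Q$}\label{sec:2}

\subsection{Preliminaries}

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and the norm of $L^2(\R)$, and we
set $\|f\|_{\Hh}^2=\|f\|^2+\|D^{\frac12}f\|^2$. Let
\[
\LL_c=D+c-Q_c,\quad S_c(x)=\partial_cQ_c(x)=(xQ)'(cx),\quad \LL=\LL_1,\quad S=S_1 .
\]
From \eqref{Q} and its derivatives with respect to $x$ and $c$,
\begin{equation}\label{alg}
\LL_cQ_c'=0,\quad \LL_cS_c=-Q_c,\quad \|Q_c\|^2=8\pi c,\quad (S_c,Q_c)=4\pi,\quad
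E(Q_c)=-4\pi c^2 .
\end{equation}
The following result is proved in Section \ref{sec:32}, independently of the rest of the paper.

\begin{lemma}[Positivity]\label{POS}
There exist $\mu,C>0$ such that for all real $f\in\Hh$,
\[
\min\big\{(\LL f,f),(\MM f,f)\big\}\ge\mu\|f\|_{\Hh}^2-C(f,Q)^2-C(f,xQ)^2 .
\]
\end{lemma}

For $A\ge1$, we define
\[
\phi(x)=A\arctan\Big(\frac xA\Big),\quad
\zeta(x)=\sqrt{\phi'(x)}=\Big(1+\frac{x^2}{A^2}\Big)^{-\frac12},\quad W=\zeta\,xQ .
\]
We first take $A$ large, and then $\alpha_0$ small depending on $A$. In Sections \ref{sec:2}
and \ref{sec:3}, the constants denoted by $C$ or implied by $O(\cdot)$ are absolute, while $C_A$
may depend on $A$.

For $j=0,1,2$, we have $|\partial_x^j(1-\zeta)|\le C\jx^{1-j}(A+|x|)^{-1}$ and
$|\partial_x^j(xQ)|\le C\jx^{-1-j}$. Hence
$|\partial_x^j(W-xQ)|\le C\jx^{-j}(A+|x|)^{-1}$, which gives
\begin{equation}\label{W}
|W'|\le C\jx^{-2},\qquad
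\|W-xQ\|+\|\jx(W'-S)\|+\|\jx(W''-S')\|\le CA^{-\frac12}.
\end{equation}
In particular, $(Q,W')=4\pi+O(A^{-\frac12})$.

\subsection{Modulation and stability}

\begin{lemma}[Choice of the parameters]\label{MOD}
Let $A$ be large enough and $\alpha_0=\alpha_0(A)$ small enough. If
$\alpha=\|u_0-Q\|_{\Hh}\le\alpha_0$, there exist $c,\rho\in C^1(\R)$, with
$|\rho(0)|\le C_A\alpha$, such that
\[
\eta(t,x)=u(t,x+\rho(t))-Q_{c(t)}(x)\quad\text{and}\quad z(t,x)=\zeta(x)\eta(t,x)
\]
satisfy, for all $t\in\R$,
\begin{gather}
(\eta,Q_c)=0,\qquad (\eta,W)=(z,xQ)=0,\label{ortho}\\
\|\eta\|_{\Hh}+|c-1|\le C_A\alpha\le A^{-\frac12},\label{small}\\
|\rho'-c|\le CA^{-\frac12}\|z\|,\qquad |c'|\le C\|z\|^2 .\label{param}
\end{gather}
Moreover, $(c(t),\rho(t))$ is a continuous function of $u(t)\in\Hh$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{MOD}.}
\emph{1. Decomposition.} We use the standard argument of \cite{BSS}. Since $W$ is odd and $Q_c$ is
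even, the conditions \eqref{ortho} mean that $F(u(t),c,\rho)=0$, where
\[
F(v,c,\rho)=\Big(\big(v,Q_c(\cdot-\rho)\big)-8\pi c,\ \big(v,W(\cdot-\rho)\big)\Big).
\]
The map $F$ is smooth on $H^{-2}\times(0,+\infty)\times\R$ and vanishes at $(Q,1,0)$. At this
point, its Jacobian matrix in $(c,\rho)$ is diagonal, with nonzero entries $-4\pi$ and $-(Q,W')$.
The implicit function theorem gives a locally unique smooth solution $(c(v),\rho(v))$ for $v$ near
$Q$ in $H^{-2}$, with $|c-1|+|\rho|\le C_A\|v-Q\|_{H^{-2}}$. By translation invariance and local
uniqueness, it extends to the set where
\[
d(v):=\inf_{y\in\R}\|v-Q(\cdot-y)\|_{\Hh}<\varepsilon,
\]
for $\varepsilon=\varepsilon(A)$ small, and there
$\|v(\cdot+\rho)-Q_c\|_{\Hh}+|c-1|\le C_Ad(v)$. Let $I$ be the largest interval containing $0$ on
which $d(u(t))<\varepsilon$. Since $u\in C^1(\R,H^{-2})$, we obtain $c,\rho\in C^1(I)$.

\medskip

\noindent\emph{2. Stability.} This is the energy argument of \cite{BB}, \cite{W}. By \eqref{Q},
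\eqref{alg} and \eqref{ortho},
\[
\|u\|^2=8\pi c+\|\eta\|^2,\qquad
E(u)+c\|u\|^2=4\pi c^2+(\LL_c\eta,\eta)-\frac13\int\eta^3,
\]
and therefore
\begin{equation}\label{energy}
E(u)+\frac{\|u\|^4}{16\pi}=(\LL_c\eta,\eta)-\frac13\int\eta^3+\frac{\|\eta\|^4}{16\pi}.
\end{equation}
By \eqref{W} and \eqref{ortho}, $|(\eta,Q)|+|(\eta,xQ)|\le C(|c-1|+A^{-\frac12})\|\eta\|$. Also,
$\LL_c-\LL$ has norm $O(|c-1|)$ on $L^2$. Thus, by Lemma \ref{POS} and Sobolev embedding, for $A$
large and $\varepsilon$ small, the right-hand side of \eqref{energy} lies between
$\frac\mu2\|\eta\|_{\Hh}^2$ and $C\|\eta\|_{\Hh}^2$. The left-hand side is conserved, so
$\|\eta(t)\|_{\Hh}\le C\|\eta(0)\|_{\Hh}\le C_A\alpha$ on $I$. The conservation of
$8\pi c+\|\eta\|^2$ then gives $|c(t)-1|\le C_A\alpha$. For $\alpha_0$ small, it follows that
$d(u(t))\le\frac\varepsilon2$ on $I$. Hence $I=\R$ and \eqref{small} holds.

\medskip

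\noindent\emph{3. Equations of the parameters.} In $H^{-2}$, the function $\eta$ satisfies
\begin{equation}\label{eqeta}
\eta_t=\big(\LL_c\eta-\tfrac12\eta^2\big)_x+(\rho'-c)(Q_c+\eta)_x-c'S_c .
\end{equation}
Differentiating \eqref{ortho} in time and using \eqref{alg} and $(S_c,W)=0$, we find
\begin{align}
(\rho'-c)\,(Q_c+\eta,W')&=-(\eta,\LL_cW')+\tfrac12(\eta^2,W'),\label{rho}\\
c'\,\big(4\pi-(\eta,S_c)\big)&=\tfrac12(\eta^2,Q_c')-(\rho'-c)(\eta,Q_c').\label{c}
\end{align}
The coefficients of $\rho'-c$ and $c'$ on the left are both $4\pi+O(A^{-\frac12})$. Since
$\zeta\ge\jx^{-1}$, we have
\begin{equation}\label{loc}
\|\jx^{-1}\eta\|\le\|z\|\le A^{-\frac12}.
\end{equation}
To estimate the linear term in \eqref{rho}, set $g=W'-S_c$. By \eqref{alg} and \eqref{ortho},
$(\eta,\LL_cW')=(\eta,\LL_cg)$. By \eqref{W} and \eqref{small},
$\|\jx g\|+\|\jx g'\|\le CA^{-\frac12}$. The Fourier transforms of $Dg$ and $g'$ differ by the
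factor $-i\,\mathrm{sgn}\,\xi$ and vanish at $\xi=0$, so that $\|\jx Dg\|=\|\jx g'\|$ by
Plancherel's theorem. Thus,
\[
|(\eta,\LL_cW')|\le\|z\|\,\|\jx\LL_cg\|\le CA^{-\frac12}\|z\| .
\]
Finally, by \eqref{W} and \eqref{loc}, $|(\eta^2,W')|+|(\eta^2,Q_c')|\le C\|z\|^2$ and
$|(\eta,Q_c')|\le C\|z\|$. Inserting these bounds in \eqref{rho}, and then in \eqref{c}, we obtain
\eqref{param}. \qed

\subsection{A weighted $L^2$ inequality}

The dispersive term is handled by the following estimate.

\begin{lemma}\label{DISP}
For all real $f\in H^2$,
\[
\Big|\int\phi f\,Df_x+\|D^{\frac12}(\zeta f)\|^2\Big|\le\frac CA\|\zeta f\|^2 .
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{DISP}.}
For $\varepsilon>0$, the operator $De^{-\varepsilon D}$ is the convolution with
$k_\varepsilon(s)=\frac1\pi\mathrm{Re}\,(\varepsilon-is)^{-2}$. Let
$h_\varepsilon(s)=sk_\varepsilon'(s)$. Then $|h_\varepsilon(s)|\le s^{-2}$, and the convolution with
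$h_\varepsilon$ has symbol $(\varepsilon\xi^2-2|\xi|)e^{-\varepsilon|\xi|}$. Set $w=\zeta f$. Since
$k_\varepsilon'$ is odd,
\[
2\int\phi f\,(k_\varepsilon'*f)=\iint q(x,x')h_\varepsilon(x-x')w(x)w(x')\,dx\,dx',\qquad
q(x,x')=\frac{\phi(x)-\phi(x')}{(x-x')\zeta(x)\zeta(x')} .
\]
As $\varepsilon\to0$, the left-hand side tends to $2\int\phi fDf_x$, and the double integral with
$q$ replaced by $1$ tends to $-2\|D^{\frac12}w\|^2$. Since $q$ is symmetric and
$2|w(x)w(x')|\le w^2(x)+w^2(x')$, it suffices to prove
\begin{equation}\label{schur}
\sup_{x\in\R}\int\frac{|q(x,x')-1|}{(x-x')^2}\,dx'\le\frac CA .
\end{equation}
Write $x=A\tan\sigma$ and $x'=A\tan\tau$, with $|\sigma|,|\tau|<\frac\pi2$, and let
$s=\sigma-\tau$. Then
\[
q(x,x')=\frac s{\sin s},\qquad \frac{dx'}{(x-x')^2}=\frac{\cos^2\sigma}{A\sin^2s}\,d\tau .
\]
On $(-\pi,\pi)$, we have $0\le\frac{s-\sin s}{\sin^3s}\le C(\pi-|s|)^{-3}$. Since
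$|s|<\frac\pi2+|\sigma|$, the integral in \eqref{schur} is at most
$CA^{-1}(\frac\pi2-|\sigma|)^{-2}\cos^2\sigma\le CA^{-1}$. \qed

\medskip

\begin{lemma}\label{KATO}
In the context of Lemma \ref{MOD}, assume that $u_0\in H^\infty$. For $m\in\R$ and $y\in C^1(\R)$,
set $\psi(t,x)=m+\phi(x+y(t))$ and $w(t,x)=\zeta(x+y(t))\eta(t,x)$. Then
\begin{equation}\label{kato}
\frac d{dt}\int\psi\eta^2\le-2\|D^{\frac12}w\|^2-(\rho'-y')\|w\|^2+P_\psi
+CA^{-\frac12}\|w\|_{\Hh}^2,
\end{equation}
where
\[
P_\psi=\int(\psi_xQ_c-\psi Q_c')\eta^2+2(\rho'-c)(\psi\eta,Q_c')-2c'(\psi\eta,S_c).
\]
\end{lemma}

\noindent\emph{Proof of Lemma \ref{KATO}.}
By \eqref{eqeta}, integration by parts and $\psi_x\eta^2=w^2$,
\[
\frac d{dt}\int\psi\eta^2=2\int\psi\eta\,D\eta_x-(\rho'-y')\|w\|^2+P_\psi+\frac23\int\eta w^2 .
\]
For the first term, we use $\int\eta D\eta_x=0$ and Lemma \ref{DISP}, after a translation. For the
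last one, $|\int\eta w^2|\le\|\eta\|\,\|w\|_{L^4}^2\le CA^{-\frac12}\|w\|_{\Hh}^2$ by
\eqref{small}. \qed

\begin{remark}\label{DENS}
Propositions \ref{MONO} and \ref{VIRIAL} below need only be proved for $u_0\in H^\infty$. Indeed,
mollifying $u_0-Q$ gives data in $H^\infty$ which converge to $u_0$ in $\Hh$, without increasing
$\alpha$. By the continuity of the flow and Lemma \ref{MOD}, the corresponding $(\eta,\rho)$
converge in $C([t_1,t_2],\Hh\times\R)$, and both inequalities pass to the limit.
\end{remark}

\subsection{Monotonicity for $\eta(t)$}

For $R>0$, we set
\[
J_R(t)=\int\Big(\frac{\pi A}2+\phi\big(x+\rho(t)-\tfrac t{20}-R\big)\Big)\eta^2(t,x)\,dx .
\]

\begin{proposition}\label{MONO}
In the context of Lemma \ref{MOD}, for $A$ large enough, for all $R>0$ and $t_1\le t_2$,
\[
J_R(t_2)\le J_R(t_1)+CA\int_{t_1}^{t_2}\|z(t)\|^2dt .
\]
\end{proposition}

\noindent\emph{Proof of Proposition \ref{MONO}.}
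We apply \eqref{kato} with $m=\frac{\pi A}2$ and $y=\rho-\frac t{20}-R$. Since
$\rho'-y'=\frac1{20}$, the sum of the three terms in $w$ is nonpositive for $A$ large. Since
$0<\psi<\pi A$ and $0<\psi_x\le1$, the decay of $Q$ and \eqref{loc} give
\[
|\psi_xQ_c-\psi Q_c'|\le CA\jx^{-2},\qquad |(\psi\eta,Q_c')|+|(\psi\eta,S_c)|\le CA\|z\| .
\]
By \eqref{param} and \eqref{loc}, we get $|P_\psi|\le CA\|z\|^2$, and we integrate in time. \qed

\section{Virial estimate}\label{sec:3}

\begin{proposition}\label{VIRIAL}
In the context of Lemma \ref{MOD}, for $A$ large enough and all $t_1\le t_2$,
\[
\int_{t_1}^{t_2}\|z(t)\|_{\Hh}^2dt\le CA\big(\|\eta(t_1)\|^2+\|\eta(t_2)\|^2\big).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{VIRIAL} assuming Lemma \ref{POS}}

We apply \eqref{kato} with $m=0$ and $y=0$, so that $\psi=\phi$ and $w=z$. The first term in
$P_\phi$ equals $\int(Q_c-\zeta^{-2}\phi\,Q_c')z^2$. From $|(1+s^2)\arctan s-s|\le Cs^2$, we have
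$|\zeta^{-2}\phi-x|\le Cx^2/A$. Since $x^2Q_c'$ is bounded and $|c-1|\le A^{-\frac12}$, it follows
that
\[
Q_c-\zeta^{-2}\phi\,Q_c'=Q-xQ'+O(A^{-\frac12})\quad\text{uniformly on }\R .
\]
Next, $|\phi|\le|x|$ implies
\[
|(\phi\eta,Q_c')|\le\|z\|\,\|\jx xQ_c'\|\le C\|z\|,\qquad
|(\phi\eta,S_c)|\le\|\eta\|\,\|xS_c\|\le CA^{-\frac12}.
\]
By \eqref{param}, the last two terms in $P_\phi$ are thus $O(A^{-\frac12})\|z\|^2$. Since
$\rho'=1+O(A^{-\frac12})$, we obtain
\[
\frac d{dt}\int\phi\eta^2\le-(\MM z,z)+CA^{-\frac12}\|z\|_{\Hh}^2 .
\]
By \eqref{ortho}, we have $(z,xQ)=0$ and $(z,\zeta^{-1}Q_c)=0$. Using
$0\le\zeta^{-1}-1\le|x|/A$, we get
\[
|(z,Q)|\le\|z\|\,\|Q-\zeta^{-1}Q_c\|\le CA^{-\frac12}\|z\| .
\]
Therefore, by Lemma \ref{POS}, for $A$ large enough,
\[
\frac d{dt}\int\phi\eta^2\le-\frac\mu2\|z\|_{\Hh}^2 .
\]
We conclude by integrating on $[t_1,t_2]$, since $|\phi|\le\frac{\pi A}2$. \qed

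\subsection{Positivity of the two quadratic forms}\label{sec:32}

\noindent\emph{Proof of Lemma \ref{POS}.}
Since $xQ'=\frac12Q^2-2Q$, we have
\[
\LL=D+1-Q,\qquad \MM=2D+1-3Q+\tfrac12Q^2 .
\]
We claim that
\begin{equation}\label{half}
(f,Q)=(f,xQ)=0\quad\Rightarrow\quad
(\LL f,f)\ge\tfrac12\|f\|^2\quad\text{and}\quad(\MM f,f)\ge\tfrac12\|f\|^2 .
\end{equation}
Both forms are at least $\|f\|_{\Hh}^2-C\|f\|^2$. A convex combination of this bound and
\eqref{half} gives the lemma on $\{Q,xQ\}^\perp$. The general case follows by orthogonal projection
and Young's inequality, since $Q,xQ\in\Hh$. It remains to prove \eqref{half}.

\medskip

\noindent\emph{1. Transfer to the circle.}
Set $x=\tan\frac\theta2$, $|\theta|<\pi$, so that $Q=|1+e^{i\theta}|^2$ and $Q\,dx=2\,d\theta$.
The functions
\[
e_n=\frac{e^{in\theta}}{\sqrt\pi\,(1-ix)}=\frac{e^{in\theta}+e^{i(n+1)\theta}}{2\sqrt\pi},
\qquad n\in\Z,
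\]
form an orthonormal basis of $L^2(\R,dx)$, with $\overline{e_n}=e_{-n-1}$ and
$4\sqrt\pi\,e_0=Q+ixQ$. We write
\[
f=\sum_{n\in\Z}b_ne_n=\frac1{2\sqrt\pi}\sum_{n\in\Z}a_ne^{in\theta},\qquad a_n=b_n+b_{n-1}.
\]
Since $f$ is real, $b_{-n-1}=\overline{b_n}$ and $a_{-n}=\overline{a_n}$. The orthogonality
conditions in \eqref{half} say exactly that $b_0=b_{-1}=0$. Hence
\begin{equation}\label{low}
a_0=0,\qquad a_1=b_1,\qquad a_2-a_1=b_2 .
\end{equation}
By Parseval's identity,
\[
\|f\|^2=2\sum_{n\ge1}|b_n|^2,\quad \int Qf^2=2\sum_{n\ge1}|a_n|^2,\quad
\int Q^2f^2=2|a_1|^2+2\sum_{n\ge1}|a_n+a_{n+1}|^2 .
\]
Moreover, using Parseval's identity again and
$\int_{-\pi}^\pi\big|\frac{e^{ins}-1}{e^{is}-1}\big|^2ds=2\pi|n|$,
\[
\|D^{\frac12}f\|^2=\frac1{2\pi}\iint\frac{(f(x)-f(x'))^2}{(x-x')^2}\,dx\,dx'
=\frac1{2\pi}\iint\frac{(f(x)-f(x'))^2}{|e^{i\theta}-e^{i\theta'}|^2}\,d\theta\,d\theta'
=\sum_{n\ge1}n|a_n|^2 .
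\]

\noindent\emph{2. Lower bounds.} For $\LL$, these formulas and \eqref{low} give
\[
(\LL f,f)=\|f\|^2+\sum_{n\ge1}(n-2)|a_n|^2\ge\|f\|^2-|b_1|^2\ge\tfrac12\|f\|^2 .
\]
For $\MM$, we discard nonnegative terms, and then use the parallelogram law and \eqref{low}:
\begin{align*}
(\MM f,f)&=\|f\|^2+\sum_{n\ge1}(2n-6)|a_n|^2+|a_1|^2+\sum_{n\ge1}|a_n+a_{n+1}|^2\\
&\ge\|f\|^2-3|a_1|^2-2|a_2|^2+|a_1+a_2|^2\\
&=\|f\|^2-|a_1|^2-|a_2-a_1|^2=\|f\|^2-|b_1|^2-|b_2|^2\ge\tfrac12\|f\|^2 .
\end{align*}
This proves \eqref{half}. \qed

\section{Proof of asymptotic stability}\label{sec:4}

We now fix $A$, and then $\alpha_0$, so that Lemma \ref{MOD} and Propositions \ref{MONO} and
\ref{VIRIAL} apply and $\rho'\ge\frac12$. From here on, $C$ may depend on this value of $A$.

\subsection{Proof of Theorem \ref{TH2}}

By Proposition \ref{VIRIAL} and \eqref{small},
\begin{equation}\label{int}
\int_\R\|z(t)\|_{\Hh}^2dt\le C\alpha^2 .
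\end{equation}
The function $(\jx\zeta)^{-1}$ and its derivative are bounded, so
$\|\jx^{-1}\eta\|_{\Hh}\le C\|z\|_{\Hh}$. Theorem~\ref{TH2} then follows from \eqref{small},
\eqref{param} and \eqref{int}. \qed

\subsection{Proof of Theorem \ref{TH1}}

Since $c'\in L^1(\R)$, the function $c(t)$ has a limit $c^+$ as $t\to+\infty$, and
$|c^+-1|\le C\alpha$. In particular, $Q_{c(t)}\to Q_{c^+}$ in $\Hh$.

Let $T,R>0$ and $t\ge\max(T,20R)$. In the region $x+\rho(t)>\frac t{10}$, the weight in $J_R(t)$ is
at least $\frac{\pi A}2\ge1$. Thus, by Proposition \ref{MONO},
\[
\limsup_{t\to+\infty}\int_{x+\rho(t)>\frac t{10}}\eta^2(t,x)\,dx
\le J_R(T)+C\int_T^{+\infty}\|z(t)\|^2dt .
\]
For fixed $T$, $J_R(T)\to0$ as $R\to+\infty$, by dominated convergence. Letting next
$T\to+\infty$ and using \eqref{int}, we see that the left-hand side is zero. This proves the
convergence in $L^2(x>\frac t{10})$.

Since $\frac t{10}-\rho(t)\to-\infty$, we deduce that $\eta(t)\to0$ in $L^2_{\rm loc}$. As
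$\eta(t)$ is bounded in $\Hh$, it tends to $0$ weakly in $\Hh$. Finally, $\zeta$ vanishes at
infinity, so $\|z(t)\|\to0$, and $\rho'(t)\to c^+$ by~\eqref{param}. \qed

\begin{remark}
For any $0<\varepsilon<\frac1{10}$, the same proof gives convergence in $L^2(x>\varepsilon t)$.
One replaces $\frac t{20}$ by $\frac{\varepsilon t}2$ in $J_R$, and $A$, $\alpha_0$ then depend on
$\varepsilon$.
\end{remark}

\subsection{Proof of Corollary \ref{COR}}

By \eqref{small}, $\int_{|x|<1}u^2(t,x+\rho(t))\,dx\ge1$ for all $t$, so the assumption forces
$X-\rho$ to be bounded. Hence $\sup_t\int_{|x|>R}\eta^2(t)\to0$ as $R\to+\infty$. By \eqref{int},
there are sequences $t_n^\pm\to\pm\infty$ such that $\|z(t_n^\pm)\|\to0$, and thus
$\|\eta(t_n^\pm)\|\to0$. Proposition \ref{VIRIAL} on $[t_n^-,t_n^+]$ now gives $z\equiv0$. By
\eqref{param}, $c$ is constant and $\rho'=c$, and the result holds with $c_1=c(0)$ and
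$x_1=\rho(0)$. \qed

\end{document}
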